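\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\al}{\alpha}

\title{A short proof of Shkredov's theorem\\ on sums of Szemer\'edi--Trotter sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We give a short proof of Shkredov's lower bound for the sumset of a set of
Szemer\'edi--Trotter type, for every parameter $\al\ge 1$ and with no loss in the
logarithmic factor. It consists of two applications of the Cauchy--Schwarz inequality
and one of H\"older's inequality.
}

\section{Introduction}

A finite set $A\subset\R$ is \emph{convex} if the gaps between its consecutive elements
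strictly increase. Such sets have large sumsets, see \cite{ENR}, \cite{SS}, \cite{Li}.
Shkredov \cite{Sh} showed that $|A+A|\gg|A|^{58/37}\log^{-20/37}|A|$. He used just one
consequence of convexity, which he called SzT--type (Definition \ref{d:SzT} below).
His main result \cite[Theorem 11]{Sh} is the following.

\begin{theorem}\label{t:Sh}
Let $A\subset\R$, $|A|\ge2$, have SzT--type with parameter $\al\ge1$ and constant $c(A)$. Then
\begin{equation}\label{f:Sh}
|A+A|\gg c(A)^{\frac{1-11\al}{3\al^2+12\al+1}}\,
|A|^{\frac{-8\al^2+57\al-3}{3\al^2+12\al+1}}\,
(\log|A|)^{-\frac{4(3\al-1)}{3\al^2+12\al+1}}\,.
\end{equation}
\end{theorem}

The original proof uses the eigenvalue method, for which Olmezov \cite{Ol} later found an
elementary substitute. For convex sets, where $\al=2$, Rudnev and Stevens \cite{RS} raised
the exponent $58/37$ to $30/19$. Variants of their argument were given by Stevens and Warren
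\cite{SW} and by Bloom \cite{Bl}. Cushman \cite{Cu} reached $46/29$, and his bound was extended
to the general case $\al=2$ in \cite{ZWZ}, \cite{Zhi}. Using further properties of convex sets,
Cushman, Demeter and Wu \cite{CDW} obtained $8/5$. All these exponents are quoted up to $o(1)$.

Our aim is a simple proof of Theorem \ref{t:Sh} in full, and we claim no record exponent.
The argument gives a somewhat stronger inequality, Theorem \ref{t:main} below. For $\al=2$
it is the Rudnev--Stevens bound with an explicit logarithm.

\begin{theorem}\label{t:convex}
Every convex set $A\subset\R$ with $|A|\ge2$ satisfies
$$
|A+A|\gg|A|^{\frac{30}{19}}\log^{-\frac{9}{19}}|A|\,.
$$
\end{theorem}

The closest earlier arguments are those of \cite{RS} and \cite[Proposition 2]{SW}.
From them we take the plan of counting representations of a difference as a sum minus a
popular sum, and the H\"older step (\ref{f:Holder}). Inequality (\ref{f:CS}) and identity
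(\ref{f:E3}) are the Katz--Koester argument \cite{KK} as used in \cite{SS}, \cite{Li}, here
restricted to the popular sums of \cite{Sh}. A similar inequality, also summed over all
differences at once, appears in \cite[Lemma 3.1]{Zhi}.

The simplification has two sources. First, the restriction to popular sums is handled in
\cite{Sh} by an eigenfunction, and in \cite{RS}, \cite{SW}, \cite{Cu}, \cite{Zhi} by repeatedly
passing to subsets of rich elements. We keep the set $A$ and weight each element by the number
of popular sums it forms. Second, we select differences by a single threshold on the
number of their representations as above, instead of taking a dyadic level set of popular
differences. As a result the proof needs no operators, iteration, dyadic pigeonholing,
fractional energies or convolution estimates for general functions.

\section{Notation}

All sets are finite subsets of $\R$, and a set is identified with its indicator function.
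For finitely supported real functions $f,g$ write
$$
(f*g)(x)=\sum_y f(y)g(x-y)\,,\qquad (f\circ g)(x)=\sum_y f(y)g(y+x)\,.
$$
The equations $b-a=b'-a'$ and $a'+b=a+b'$ are equivalent, so
\begin{equation}\label{f:swap}
\sum_x (f\circ g)^2(x)=\sum_x (f*g)^2(x)\,.
\end{equation}
Let $A_x=A\cap(A-x)$. Then $|A_x|=(A\circ A)(x)=(A*(-A))(x)$. We use the energies
$$
\E(B,A)=\sum_x(B*A)^2(x)=\sum_{b,b'\in B}(A\circ A)(b-b')\,,\qquad
\E_3(A)=\sum_x|A_x|^3\,.
$$
Two elements $a,a'\in A$ lie together in $A_x$ for exactly $(A\circ A)(a-a')$ values of $x$. Hence
\begin{equation}\label{f:E3}
\sum_x\E(A_x,A)=\sum_{a,a'\in A}(A\circ A)^2(a-a')=\E_3(A)\,.
\end{equation}

Throughout,
$$
n=|A|\ge2\,,\qquad S=A+A\,,\qquad K=|S|/n\,,\qquad L=\log n\,.
$$
Logarithms are binary, so $K,L\ge1$. The constants implied by $\ll$ and $\gg$ are absolute.
In particular, they do not depend on $\al$.

\section{The main definition}

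\begin{definition}[\cite{Sh}]\label{d:SzT}
A set $A$ has {\bf SzT--type} with parameter $\al\ge1$ and constant $c(A)$ if
\begin{equation}\label{f:SzT}
|\{x~:~(A*B)(x)\ge\tau\}|\le c(A)\,|B|^\al\,\tau^{-3}
\end{equation}
for all sets $B$ and all $\tau\ge1$.
\end{definition}

In \cite{Sh} condition (\ref{f:SzT}) is written with $\ll$. We absorb the implied constant into
$c(A)$, which is harmless because the exponent of $c(A)$ in (\ref{f:Sh}) lies in $(-1,0)$.

\medskip

{\bf Example.} By the Szemer\'edi--Trotter theorem, a convex set satisfies (\ref{f:SzT})
with $\al=2$ and $c(A)\ll|A|$, see \cite{SS}. This fact is used only for Theorem \ref{t:convex}.

\medskip

It is convenient to normalize the constant by putting
$$
\kappa=c(A)\,n^{\al-4}\,.
$$
We need two standard consequences of the definition.

\begin{lemma}\label{l:SzT}
Let $A$ have SzT--type with parameter $\al$. For any set $B$ with $|B|\le n^4$ and any set $D$,
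\begin{align}
\sum_x(A*B)^3(x)&\ll\kappa L\,n^4\,(|B|/n)^\al\,,\label{f:cube}\\
\sum_{x\in D}|A_x|^2&\ll\kappa^{2/3}\,n^3\,(|D|/n)^{1/3}\,.\label{f:square}
\end{align}
\end{lemma}

\begin{proof}
Let $r_1\ge r_2\ge\dots$ be the nonzero values of $A*B$, listed with multiplicity.
Taking $\tau=r_j$ in (\ref{f:SzT}) gives $r_j^3\le\kappa n^4(|B|/n)^\al/j$.
There are at most $n^5$ values, and summing over $j$ proves (\ref{f:cube}).
With $B=-A$, the same bound shows that the sum in (\ref{f:square}) is at most
$\sum_{j\le|D|}(\kappa n^4/j)^{2/3}\le3(\kappa n^4)^{2/3}|D|^{1/3}$.
\end{proof}

\section{The proof of the main result}

The following lemma holds for an arbitrary set $A$. Let
$$
\rho(x)=((A*A)\circ S)(x)=|\{(a,a',s)\in A\times A\times S~:~x=s-a-a'\}|\,.
$$

\begin{lemma}\label{l:key}
Put $T=n^6/(16K^2\E_3(A))$ and $D=\{x:\rho(x)\ge T\}$. Then
$$
\sum_{x\in D}|A_x|^2\ge\frac{n^3}{8K}\,.
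$$
\end{lemma}

\begin{proof}
Let $P=\{u:(A*A)(u)\ge n/(2K)\}$ be the set of popular sums. Put $w(a)=|(a+A)\cap P|$
for $a\in A$, and $w=0$ outside $A$. At most $|S|\cdot n/(2K)=n^2/2$ pairs from $A\times A$
have their sum outside $P$, so $\sum_a w(a)\ge n^2/2$. Thus $w*A$ has total mass at least
$n^3/2$, and it is supported on $S$. By (\ref{f:swap}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{f:total}
\sum_x(w\circ A)^2(x)=\sum_{u\in S}(w*A)^2(u)\ge\frac{(n^3/2)^2}{Kn}=\frac{n^5}{4K}\,.
\end{equation}

Now fix $x$. We have
$$
(w\circ A)(x)=\sum_{a\in A_x}w(a)=\sum_{u\in P}(A_x*A)(u)\,.
$$
Since $A_x+A\subseteq S-x$, the number of nonzero terms in the last sum is at most
$(P\circ S)(x)$. By the definition of $P$ this is at most $(2K/n)\rho(x)$.
So the Cauchy--Schwarz inequality gives
\begin{equation}\label{f:CS}
(w\circ A)^2(x)\le\frac{2K}{n}\,\rho(x)\,\E(A_x,A)\,.
\end{equation}
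By (\ref{f:CS}) and (\ref{f:E3}), the elements $x\notin D$ contribute at most
$(2K/n)\,T\,\E_3(A)=n^5/(8K)$ to the left side of (\ref{f:total}). Hence the elements of $D$
contribute at least $n^5/(8K)$. Finally, $w\le n$ implies $(w\circ A)(x)\le n|A_x|$,
and the lemma follows.
\end{proof}

For a set of SzT--type, Lemma \ref{l:key} forces $D$ to be large, while the definition of $D$
forces it to be small. Comparing the two bounds gives our main inequality.

\begin{theorem}\label{t:main}
Let $A$ have SzT--type with parameter $1\le\al\le3$. Then
\begin{equation}\label{f:main}
K^{21-\al}\,\kappa^{15-2\al}\,L^{9}\gg1\,.
\end{equation}
\end{theorem}

\begin{proof}
Take $T$ and $D$ from Lemma \ref{l:key} and write $|D|=mn$. That lemma and (\ref{f:square})
give $K^{-1}\ll\kappa^{2/3}m^{1/3}$, that is,
\begin{equation}\label{f:lower}
m\gg\kappa^{-2}K^{-3}\,.
\end{equation}
For the upper bound, rewrite $x=s-a-a'$ as $a+x=s-a'$ and apply H\"older's inequality
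with exponents $2,6,3$:
\begin{align}
T|D|\le\sum_{x\in D}\rho(x)&=\sum_y(A*D)(y)\,(A*(-S))(-y)\notag\\
&\le\Big(\sum_y(A*D)(y)\Big)^{\frac12}\Big(\sum_y(A*D)^3(y)\Big)^{\frac16}
\Big(\sum_y(A*(-S))^3(y)\Big)^{\frac13}.\label{f:Holder}
\end{align}
The first sum equals $mn^2$. Each of the sets $D\subseteq S-S$, $-S$ and $-A$ has at most $n^4$
elements. So (\ref{f:cube}) bounds the other two sums, and it also gives
$\E_3(A)\ll\kappa Ln^4$, whence $T\gg n^2/(K^2\kappa L)$. Therefore
$$
\frac{mn^3}{K^2\kappa L}\ll
(mn^2)^{\frac12}\,(\kappa Ln^4m^\al)^{\frac16}\,(\kappa Ln^4K^\al)^{\frac13}\,.
$$
The powers of $n$ cancel, and taking sixth powers we get
\begin{equation}\label{f:upper}
m^{3-\al}\ll(\kappa L)^9K^{12+2\al}\,.
\end{equation}
Since $0\le3-\al\le2$, we may substitute (\ref{f:lower}) into (\ref{f:upper}).
This gives (\ref{f:main}).
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:Sh} and \ref{t:convex}]
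Put $Q=3\al^2+12\al+1$. As $Q+(4-\al)(11\al-1)=-8\al^2+57\al-3$, inequality (\ref{f:Sh})
is obtained by taking the $Q$th root of
\begin{equation}\label{f:goal}
K^{Q}\,\kappa^{11\al-1}\,L^{12\al-4}\gg1\,.
\end{equation}
The choice $B=\{0\}$, $\tau=1$ in (\ref{f:SzT}) shows that $c(A)\ge n$.
So for $\al\ge3$ we have $\kappa\ge1$, and (\ref{f:goal}) is trivial.

For $1\le\al\le3$, raise (\ref{f:main}) to the power $(11\al-1)/(15-2\al)\in(0,4)$.
The exponent of $\kappa$ becomes $11\al-1$. The exponents of $K$ and $L$ are at most those in
(\ref{f:goal}), because
\begin{align*}
(15-2\al)\,Q-(21-\al)(11\al-1)&=2(3-\al)(3\al^2-7\al+6)\ge0\,,\\
(15-2\al)(12\al-4)-9(11\al-1)&=(3-\al)(24\al-17)\ge0\,.
\end{align*}
Since $K,L\ge1$, this proves (\ref{f:goal}) and Theorem \ref{t:Sh}.

For a convex set $\al=2$ and $\kappa\ll n^{-1}$. Then (\ref{f:main}) gives
$K^{19}\gg n^{11}L^{-9}$, which is Theorem \ref{t:convex}.
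\end{proof}

\begin{remark}
The proof of \cite[Lemma 10]{Sh} balances two bounds, proportional to $q$ and to
$q^{(5-3\al)/4}$, where the level $q$ comes from the pigeonhole principle.
For $\al<5/3$ both bounds increase with $q$, so that step, as written, appears to require
$\al\ge5/3$. The argument above has no such restriction, and it confirms Theorem \ref{t:Sh}
in the whole stated range.
\end{remark}

\end{document}
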